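\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dw}{\partial_\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Optimal error estimates in the vanishing discount process for KAM tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The vanishing discount process is studied for Tonelli Hamiltonians with a KAM torus of Diophantine exponent $\eta$. The estimate $O(\ep^{1/(1+2\eta)})$ of Mitake and Soga for the error modulo constants is improved to $O(\ep^{(2+\eta)/(1+2\eta)})$, and the full error is shown to be $O(\ep^{1/(1+2\eta)})$. Both exponents are optimal for every Diophantine frequency, even among Hamiltonians which are $C^r$ for all $r<2n$. If $r>2\eta+2$, the error is $O(\ep)$ and has a first order expansion. For almost every frequency, this determines the optimal exponents in each class $C^r$ with $r\ge2$, $r\neq2n$.

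\medskip

\noindent{\bf AMS subject classifications:} 35B40, 37J40, 37J50, 49L25
\end{abstract}

\section{Introduction}
Let $n\ge2$ and let $H:\T^n\times\R^n\to\R$ be a Tonelli Hamiltonian:

(H1) $H$ is of class $C^2$,\\
\indent(H2) $H_{pp}>0$ everywhere,\\
\indent(H3) $H$ is superlinear in $p$, uniformly in $x$.

\noindent Given $c\in\R^n$, the cell problem
\begin{equation}\label{HJ}
H(x,c+v_x)=h(c)\qquad\mbox{in }\T^n
\end{equation}
has viscosity solutions for exactly one number $h(c)$, and its discount approximation
\begin{equation}\label{dHJ}
\ep v^\ep+H(x,c+v^\ep_x)=h(c)\qquad\mbox{in }\T^n
\end{equation}
has exactly one viscosity solution for each $\ep>0$. By \cite{DFIZ}, \cite{MT}, the functions $v^\ep$ converge uniformly to a solution $v^\ast$ of \eqref{HJ} as $\ep\to0+$. We are concerned with the speed of this convergence, measured by
\[
e_0(\ep):=\|v^\ep-v^\ast\|_{C^0},\quad e_1(\ep):=\|v^\ep_x-v^\ast_x\|_{L^2},\quad e_2(\ep):=\min_{a\in\R}\|v^\ep-v^\ast-a\|_{C^0}.
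\]

Mitake and Soga \cite{MS} obtained rates in two situations. One is a one-dimensional problem with hyperbolic equilibria. Ni \cite{Ni} has since found the sharp rates when the Aubry set consists of finitely many hyperbolic equilibria and periodic orbits, and has shown that without any dynamical assumption the convergence can be arbitrarily slow. In the other situation, \eqref{HJ} has a $C^2$-solution whose graph is a KAM torus: the flow on it is $C^1$-conjugate to a linear flow with a frequency $\omega$ such that
\begin{equation}\label{DC}
|k\cdot\omega|\ge\nu|k|^{-\eta}\quad\mbox{for all }k\in\Z^n\setminus\{0\}\qquad(\nu>0,\ \eta>n-1).
\end{equation}
Here \cite[Theorem 4.5]{MS} gives
\begin{equation}\label{MSest}
e_2(\ep)\le C\ep^{\frac1{1+2\eta}},
\end{equation}
and \cite[Remark 4.6]{MS} points out that this does not estimate the full error $e_0$. We know of no later improvement of \eqref{MSest}. The present paper treats this second situation.

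The first result keeps the hypotheses of \eqref{MSest}. Theorem \ref{upper} states that
\[
e_i(\ep)\le C\ep^{\kappa_i(\eta)},\qquad \kappa_0(\eta):=\frac1{1+2\eta},\quad\kappa_1(\eta):=\frac{1+\eta}{1+2\eta},\quad\kappa_2(\eta):=\frac{2+\eta}{1+2\eta}.
\]
Thus the exponent in \eqref{MSest} is multiplied by $2+\eta$, and always exceeds $1/2$.

The second result concerns more regular Hamiltonians. If $H\in C^r$ with $r>2\eta+2$, Theorem \ref{linear} gives
\[
v^\ep=v^\ast+\ep v_1+o(\ep)\quad\mbox{uniformly, with }v_1\in C^1(\T^n),
\]
and the three errors have exact order $\ep$ unless $v^\ast\equiv0$. The conjugacy is still only assumed to be $C^1$, and $H$ need not be nearly integrable.

The third result is optimality. Set $\Psi(R):=\max\{|k\cdot\omega|^{-1}\,|\,k\in\Z^n,\ 0<|k|\le R\}$ and
\[
\eta_-:=\liminf_{R\to\infty}\frac{\log\Psi(R)}{\log R},\qquad\eta_+:=\limsup_{R\to\infty}\frac{\log\Psi(R)}{\log R}.
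\]
Dirichlet's theorem gives $n-1\le\eta_-\le\eta_+$, and $\eta_+$ is the infimum of the exponents allowed in \eqref{DC}. For every Diophantine $\omega$, Theorem \ref{lower} provides a Hamiltonian of class $C^r$ for all $r<2\eta_-+2$, in particular for all $r<2n$, such that $e_i(\ep)=\ep^{\kappa_i(\eta_+)+o(1)}$ along a sequence $\ep\to0+$. Almost every $\omega$ has $\eta_\pm=n-1$. For such $\omega$, the supremum of the exponents valid for all $C^r$ Hamiltonians with a KAM torus of frequency $\omega$ is therefore as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&e_0&e_1&e_2\\\hline
2\le r<2n&\frac1{2n-1}&\frac n{2n-1}&\frac{n+1}{2n-1}\\
r>2n&1&1&1
\end{array}
\]
We do not determine the optimal exponents for $2\eta_-+2\le r\le2\eta_++2$. For almost every $\omega$, this range is the single value $r=2n$.

We close with the origin of the tools. The same thresholds occur in the persistence problem for invariant tori: see Salamon \cite{Sa} for $r>2\eta+2$, together with regularity theorems for sufficiently smooth tori, and Cheng and Wang \cite{CW} for $r<2n$. Lemma \ref{approx} is a standard small divisor estimate; sharp bounds of this type for Birkhoff averages are in \cite{TZZ}. As in \cite{MS}, we use the filling time of the linear flow \cite{BGW}. An earlier $L^2$-estimate of gradients, with respect to discount Mather measures, is in \cite{CCG}. Our argument for regular Hamiltonians combines the well-known reduction of the linearized flow along a Lagrangian torus (see \cite{LGJV}) with a change of scale in the spirit of renormalization \cite{Ma}. The examples are built by successive conjugations, a method going back to Anosov and Katok \cite{AK}.

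Section 2 fixes the setting and introduces a cohomological equation. We solve this equation for regular Hamiltonians in Section 3, and construct less regular Hamiltonians for which it is strongly resonant in Section 4. Section 5 contains the error estimates.

\section{KAM torus and small divisors}
We fix notation and recall how to solve cohomological equations approximately.

\subsection{Setting}
Throughout, $\omega$ satisfies \eqref{DC}; note that $\eta>1$. We write $\dw:=\omega\cdot D$. For a function $g$ on a torus, $\av g$ is its mean, $\hat g(k)$ its Fourier coefficient, $\|g\|$ its supremum norm and $\varpi_g$ its modulus of continuity. Maps of $\T^n$ are identified with their lifts. For non-integer $r$, $C^r$ is the local H\"older class. The letter $C$ denotes constants which may change from line to line.

A {\it KAM torus} with frequency $\omega$ consists of a solution $v\in C^2(\T^n)$ of \eqref{HJ} and a $C^1$-diffeomorphism $\varphi$ of $\T^n$ such that
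\[
\dw\varphi=b\circ\varphi,\qquad b(x):=H_p(x,c+v_x(x)).
\]
This is the assumption of \cite[Theorem 4.5]{MS}. We set
\[
f:=v\circ\varphi,\qquad S:=(D\varphi)^{-1}H_{pp}(\varphi,c+v_x\circ\varphi)(D\varphi)^{-T},
\]
and add a constant to $v$ so that $\av f=0$. Theorem \ref{upper} will show that then $v=v^\ast$. The matrix $S$ is continuous and positive definite. The errors are governed by the equation
\begin{equation}\label{coh}
\dw\chi=f\qquad\mbox{in }\T^n.
\end{equation}

\subsection{Approximate solution}
Define $\A_Tg(\theta):=\frac1{2T}\int_{-T}^Tg(\theta+t\omega)\,dt$. If $g$ is continuous, $\A_Tg\to\av g$ uniformly as $T\to\infty$.

\begin{Lem}\label{approx}
Let $g$ be continuous with $\av g=0$, and let $N,T\ge1$.
\begin{enumerate}[{\rm(i)}]
\item There is a trigonometric polynomial $\chi$ with $\|g-\dw\chi\|\le C\varpi_g(1/N)$ and $\|\chi\|\le CN^\eta\|g\|$. Hence $\|\A_Tg\|\le C\varpi_g(1/N)+CN^\eta T^{-1}\|g\|$.
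\item If $g$ is $1$-Lipschitz, this $\chi$ satisfies $\|\chi\|\le CN^{\eta-1}$ and $\|D\chi\|\le CN^\eta$. Hence $\|\A_Tg\|\le CT^{-1/\eta}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with Bohr's inequality. A smooth function on $\R$ which equals $1/(2\pi\ii s)$ for $|s|\ge1$ belongs to $H^1(\R)$, so it has the form $\int\rho(t)e^{2\pi\ii st}dt$ with $\rho\in L^1(\R)$. If $G$ has frequencies in $0<|k|\le N$ and $a:=N^\eta/\nu$, then $\dw^{-1}G=a\int\rho(t)G(\cdot+at\omega)\,dt$. Thus $\|\dw^{-1}G\|\le CN^\eta\|G\|$.

Take an even smooth function $\zeta$ supported in the open unit ball with $\zeta(0)=1$, and define $g_N$ by $\hat g_N(k)=\zeta(k/N)\hat g(k)$. This is a convolution with a rescaled Schwartz kernel, so $\|g_N\|\le C\|g\|$ and $\|g-g_N\|\le C\varpi_g(1/N)$. The function $\chi:=\dw^{-1}g_N$ proves (i), since $\|\A_T\dw\chi\|\le\|\chi\|/T$.

For (ii), write $g_N$ as the sum of $g_M-g_{M/2}$ over $M=N,N/2,\ldots$ with $M>1$. Each term has norm at most $C/M$. It contributes at most $CM^{\eta-1}$ to $\|\chi\|$ and, by Bernstein's inequality, at most $CM^\eta$ to $\|D\chi\|$. We sum using $\eta>1$. The last assertion follows with $N=T^{1/\eta}$.
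\end{proof}

\section{Cohomological equation for regular Hamiltonian}
The purpose of this section is the following result.

\begin{Thm}\label{solve}
Let $H\in C^r$ with $r>2\eta+2$ have a KAM torus with frequency $\omega$. Then \eqref{coh} has a solution $\chi\in C^1(\T^n)$.
\end{Thm}

\noindent Counting derivatives does not give this, since $f$ is only known to be $C^1$. We use instead that $\dw f$ is the restriction to the torus of a regular function on the phase space.

Decreasing $r$, we assume that $\varrho:=r-1>3$ is not an integer. Fix $\mu,\mu'$ with
\begin{equation}\label{mu}
\frac2{\varrho-1}<\mu<\mu'<\frac1\eta,
\end{equation}
and set
\[
\fa(T):=\sup_{\theta,\ |t|\le T}\Big|\int_0^tDf(\theta+s\omega)\,ds\Big|.
\]
This function is non-decreasing, with $\fa(2T)\le2\fa(T)$ and $\fa(T)\le CT$. We will show that it is bounded.

\subsection{Two-point chart}
An {\it orbit} is the projection $\gamma:\R\to\R^n$ of a solution of the Hamiltonian system. Orbits are identified with their initial data in $\R^{2n}$. The orbits on the torus are $\gamma_\theta(t):=\varphi(\theta+t\omega)$. With the Legendre transform $L$ of $H$, put
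\[
I_T[\gamma]:=\int_{-T}^T(T-|t|)\big(L(\gamma,\gamma')-c\cdot\gamma'+h(c)\big)\,dt.
\]
The last factor equals $(p-c)\cdot H_p-H+h(c)$ along the solution. Hence both $\gamma(t)$ and $I_T[\gamma]$ are $C^\varrho$-functions of the initial data. On $\gamma_\theta$ this factor is $\frac d{dt}f(\theta+t\omega)$, so
\begin{equation}\label{GT}
G_T(\theta):=I_T[\gamma_\theta]=\int_0^T\big(f(\theta+t\omega)-f(\theta-t\omega)\big)\,dt.
\end{equation}

Given a time $T$, a length $\ell$ and a base point $\theta\in\R^n$, we describe an orbit $\gamma$ by
\[
z_i:=\ell^{-1}D\varphi(\theta+iT\omega)^{-1}\big(\gamma(iT)-\gamma_\theta(iT)\big),\qquad i\in\Z.
\]
The quantity
\[
\delta=\delta(T,\ell):=\sup_{|\theta-\theta'|\le\ell}|D\varphi(\theta)^{-1}D\varphi(\theta')-I|+\|\A_{T/2}S-\av S\|
\]
tends to $0$ as $T\to\infty$ and $\ell\to0$, and is always assumed small. For $\gamma=\gamma_{\theta+\ell\zeta}$ with $|\zeta|\le1/2$, we write $z_i=z_i(\zeta)$ and $X_\theta(\zeta):=(z_{-1}(\zeta),z_1(\zeta))$. Then
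\begin{equation}\label{zi}
z_i(0)=0,\qquad Dz_i(\zeta)=D\varphi(\theta+iT\omega)^{-1}D\varphi(\theta+\ell\zeta+iT\omega)=I+O(\delta).
\end{equation}

Let $\B:=\{(a,a')\in\R^{2n}\,|\,|a|,|a'|\le1\}$. A {\it $(T,\ell)$-chart} is a pair of families $E_\theta\in C^\varrho(\B,\R^n)$, $W_\theta\in C^\varrho(\B,\R)$, $\theta\in\R^n$, such that
\begin{equation}\label{chart}
z_{-1}-2z_0+z_1=E_\theta(z_{-1},z_1),\qquad\frac{I_T[\gamma]-I_T[\gamma_\theta]}\ell=W_\theta(z_{-1},z_1)
\end{equation}
for all orbits $\gamma$ in some neighborhood of $\{\gamma_{\theta+\ell\zeta}\,|\,|\zeta|\le1/2\}$. In particular, $E_\theta(0)=0$ and $W_\theta(0)=0$. For a family $F=(F_\theta)$ we set
\[
\|F\|_\ast:=\sup_\theta\big(\|F_\theta\|+[F_\theta]_\varrho\big),
\]
where $[\,\cdot\,]_\varrho$ is the H\"older seminorm of the derivatives of order $\lfloor\varrho\rfloor$. By interpolation on $\B$, this controls the whole $C^\varrho$-norm.

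\begin{Lem}\label{first}
For $|\zeta|\le1/2$, the map $\gamma\mapsto(z_{-1},z_1)$ has an invertible derivative at $\gamma_{\theta+\ell\zeta}$, and every $(T,\ell)$-chart satisfies
\[
|DE_\theta(X_\theta(\zeta))|\le C\delta,\qquad|DW_\theta(X_\theta(\zeta))|\le C\fa(T).
\]
\end{Lem}

\begin{proof}
Put $\theta':=\theta+\ell\zeta$. Below, $D\varphi$, $S$ and $Df$ are evaluated at $\theta'+t\omega$. Let $(J,P)$ solve the Hamiltonian system linearized along $\gamma_{\theta'}$. The columns of $(D\varphi,v_{xx}D\varphi)$ solve the same system. Since the symplectic product is conserved and $v_{xx}$ is symmetric, $q:=(D\varphi)^T(P-v_{xx}J)$ is constant. We also have $J'=b_xJ+H_{pp}(P-v_{xx}J)$ and $(D\varphi)'=b_xD\varphi$. Hence $y:=(D\varphi)^{-1}J$ satisfies
\[
y'=Sq.
\]
Let $Y:=\max|y(\pm T)|$. Positivity of $S$ gives $|q|\le CY/T$ and $|y|\le CY$ on $[-T,T]$, which proves the invertibility. Moreover,
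\[
|y(-T)-2y(0)+y(T)|=\Big|\Big(\int_0^TS\,dt-\int_{-T}^0S\,dt\Big)q\Big|\le C\delta Y.
\]
The variation of $z_i$ is $\ell^{-1}(I+O(\delta))y(iT)$, so the bound on $DE_\theta$ follows.

By the Euler-Lagrange equation, the variation of $L(\gamma,\gamma')-c\cdot\gamma'$ is the time derivative of $(L_\xi-c)\cdot J=v_x\cdot J=Df\cdot y$. The variation of $I_T$ is therefore $\int_{-T}^T{\rm sgn}(t)\,Df\cdot y\,dt$. Integrating by parts on each half of the interval and using $|y'|\le CY/T$, we bound it by $C\fa(T)Y$.
\end{proof}

\subsection{Change of scale}
We show that charts persist for long times if $\ell$ shrinks like $T^{-\mu}$.

\begin{Lem}\label{step}
There are an integer $K\ge2$ and constants $\sigma_0,\delta_0,C_K>0$ with the following property. If $\delta(T,\ell)\le\delta_0$ and $(E,W)$ is a $(T,\ell)$-chart with $\|E\|_\ast\le\sigma_0$, then there is a $(KT,K^{-\mu}\ell)$-chart $(\tilde E,\tilde W)$ with
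\[
\|\tilde E\|_\ast\le\sigma_0,\qquad\|\tilde W\|_\ast\le\tfrac12\|W\|_\ast+C_K\fa(T).
\]
\end{Lem}

\begin{proof}
In this proof $C$ is independent of $K$. Let $\lambda:=K^\mu\ge4$ and $\theta_i:=\theta+iT\omega$. For $(a,a')\in\B$, consider the system
\begin{equation}\label{bvp}
x_{i-1}-2x_i+x_{i+1}=E_{\theta_i}(x_{i-1},x_{i+1})\quad(|i|<K),\qquad x_{-K}=\frac a\lambda,\quad x_K=\frac{a'}\lambda.
\end{equation}
For $E=0$ its solution is the affine interpolation $\bar x_i$ of the boundary values. Invert the discrete Dirichlet Laplacian. If $\sigma_0$ is small depending on $K$, the contraction principle gives a unique solution with $\max|x_i|\le1$, and the implicit function theorem gives $\|x_i-\bar x_i\|_{C^\varrho(\B)}\le C_K\sigma_0$. We require
\begin{equation}\label{small}
C_K\sigma_0+\delta_0\le\min\{(K\lambda)^{-1},\lambda^{-\varrho}\}.
\end{equation}
For $F=E$ and $F=W$, define
\[
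\tilde F_\theta:=\lambda\sum_{|i|<K}(K-|i|)\,F_{\theta_i}\circ Y_i,\qquad Y_i:=(x_{i-1},x_{i+1}).
\]

We check that $(\tilde E,\tilde W)$ is a chart. The new coordinates of an orbit $\gamma$ are $\tilde z_i=\lambda z_{iK}$. Let $\gamma$ be close enough to $\gamma_{\theta+\ell\zeta/\lambda}$ with $|\zeta|\le1/2$. Then \eqref{chart} applies to each $\gamma(\cdot+iT)$, $|i|<K$, with the base point $\theta_i$. Hence $(z_i)$ is the solution of \eqref{bvp} with $(a,a')=(\tilde z_{-1},\tilde z_1)$. The relations \eqref{chart} at the new scale now follow from the identities
\begin{align*}
z_{-K}-2z_0+z_K&=\sum_{|i|<K}(K-|i|)(z_{i-1}-2z_i+z_{i+1}),\\
I_{KT}[\gamma]&=\sum_{|i|<K}(K-|i|)\,I_T[\gamma(\cdot+iT)].
\end{align*}

We turn to the norms. Put $d:=\delta$ if $F=E$, and $d:=\fa(T)$ if $F=W$. By Lemma \ref{first}, \eqref{zi} and $F_\theta(0)=0$, both $F_\theta$ and $DF_\theta$ are $O(d)$ at the points $X_\theta(\zeta)$. Taylor's formula at $X_\theta(a)=(a,a)+O(\delta)$ yields
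\[
|F_\theta(a,a')|\le Cd+C\|F\|_\ast(|a-a'|+\delta)^2\qquad\mbox{for }|a|\le1/2.
\]
By \eqref{small}, we have $|x_i|\le1/2$ and $|x_{i+1}-x_{i-1}|+\delta\le C/(K\lambda)$. Since $\sum(K-|i|)=K^2$, we obtain
\[
\|\tilde F_\theta\|\le C\lambda K^2d+C\lambda^{-1}\|F\|_\ast.
\]
Again by \eqref{small}, $Y_i$ is a linear map of norm $O(\lambda^{-1})$ plus a map of $C^\varrho$-norm $O(\lambda^{-\varrho})$. The chain rule gives $[F_{\theta_i}\circ Y_i]_\varrho\le C\lambda^{-\varrho}\|F\|_\ast$. Altogether,
\[
\|\tilde F\|_\ast\le C(\lambda^{-1}+K^2\lambda^{1-\varrho})\|F\|_\ast+C\lambda K^2d.
\]
Because $\mu(\varrho-1)>2$, we can fix $K$ so that the coefficient of $\|F\|_\ast$ is at most $1/2$. We then fix $\sigma_0$, and finally $\delta_0$ so that also $C\lambda K^2\delta_0\le\sigma_0/2$.
\end{proof}

\begin{Prop}\label{charts}
There are $T_0,\ell_0>0$ such that for every $T\ge T_0$ there is a $(T,\ell_0T^{-\mu})$-chart with $\|E\|_\ast\le\sigma_0$ and $\|W\|_\ast\le C(1+\fa(T))$.
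\end{Prop}

\begin{proof}
Let $0<\delta_1\le\delta_0$. Take $T_0\ge1$ so that $\delta(T,\ell)\le\delta_1$ for all $T\ge T_0$ and all small $\ell$. For $T\in[T_0,KT_0]$, Lemma \ref{first} and the inverse function theorem show that $(\gamma(-T),\gamma(T))$ are $C^\varrho$-coordinates near $\gamma_\theta$. By compactness, the neighborhood and the bounds are uniform in $\theta$ and $T$. For small $\ell$, \eqref{chart} thus defines a chart.

By scaling, the derivatives of order at least two and the seminorms $[\,\cdot\,]_\varrho$ of this chart are $O(\ell)$. Hence $\|E\|_\ast\le C\delta_1+O(\ell)$ by Lemma \ref{first}, with $C$ independent of $T_0$, and $\|W\|_\ast$ is bounded. Choosing $\delta_1$ and then $\ell_0$ small proves the assertion for $T\in[T_0,KT_0]$. For larger $T$, iterate Lemma \ref{step} and use the monotonicity of $\fa$.
\end{proof}

\subsection{Solvability}
By \eqref{mu}, the size $T^{-\mu}$ of a chart is much larger than the scale $T^{-1/\eta}$ down to which the linear flow averages in time $T$. We use this twice, first for $E$ and then for $W$.

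\begin{Lem}\label{holder}
$D\varphi$ is H\"older continuous with exponent $\alpha:=(\mu'-\mu)/(\mu'+\mu)$.
\end{Lem}

\begin{proof}
For small $u\in\R^n\setminus\{0\}$, put
\[
\Delta:=\varphi(\cdot+u)-2\varphi+\varphi(\cdot-u),\qquad\Theta:=(D\varphi)^{-1}\Delta,\qquad T:=|u|^{-2/(\mu+\mu')}.
\]
Below, $o(1)$ refers to $u\to0$. For $t\in[T,2T]$, use the $(t,\ell)$-chart with $\ell=\ell_0t^{-\mu}$, and let $\zeta:=u/\ell=o(1)$. Then $\Theta(\theta+it\omega)=\ell(z_i(\zeta)+z_i(-\zeta))$. Add the first relations in \eqref{chart} for $\zeta$ and $-\zeta$, and expand $E_\theta$ at $0$. Since $DE_\theta(0)=o(1)$ by Lemma \ref{first}, we get
\[
\|\Theta(\cdot-t\omega)-2\Theta+\Theta(\cdot+t\omega)\|\le o(1)\|\Theta\|+C|u|^2T^\mu.
\]
So $\Theta$ differs by at most this amount from the average of $\Theta(\cdot+t\omega)$ over $T\le|t|\le2T$. A translation by $s\omega$ changes that average by at most $C|s|\|\Theta\|/T$. With $T':=T^{\mu'\eta}=o(T)$, we find
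\[
\|\Theta(\cdot+s\omega)-\Theta\|\le o(1)\|\Theta\|+C|u|^2T^\mu\qquad\mbox{for }|s|\le T'.
\]
The same bound follows for $\|\A_{T'}\Delta-(\A_{T'}D\varphi)\Theta\|$.

Now $\A_{T'}D\varphi$ tends to $\av{D\varphi}\in GL_n(\Z)$. The function $\Delta$ is periodic, has mean zero and is Lipschitz uniformly in $u$, so Lemma \ref{approx} (ii) gives $\|\A_{T'}\Delta\|\le CT^{-\mu'}$. Absorbing the term $o(1)\|\Theta\|$, we obtain
\[
\|\Delta\|\le C\|\Theta\|\le C(T^{-\mu'}+|u|^2T^\mu)\le C|u|^{1+\alpha}.
\]
This is the characterization of $C^{1+\alpha}$ by second differences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solve}]
By \eqref{chart}, $DG_T(\theta+\ell\zeta)=DW_\theta(X_\theta(\zeta))DX_\theta(\zeta)$. Proposition \ref{charts}, \eqref{zi} and Lemma \ref{holder} imply
\[
\varpi_{DG_T}(s)\le C(1+\fa(T))(sT^\mu+s^\alpha)\qquad\mbox{for }T\ge T_0,\ s\le\ell_0T^{-\mu}/2.
\]
Also $\|DG_T\|\le2\fa(T)$ by \eqref{GT}. Apply Lemma \ref{approx} (i) to $DG_{2T}$ with $N=T^{\mu'}$. By \eqref{mu}, there is $\beta\in(0,1)$, which we take irrational, such that
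\begin{equation}\label{gain}
\|\A_TDG_{2T}\|\le CT^{-\beta}(1+\fa(T))
\end{equation}
for large $T$, and hence for all $T\ge1$.

Set $\chi_T:=\frac14\A_T^2G_{2T}$, a $C^1$-function with mean zero. We have
\[
\dw G_{2T}=f(\cdot+2T\omega)-2f+f(\cdot-2T\omega),\qquad\A_{2T}g=\tfrac12\A_T\big(g(\cdot+T\omega)+g(\cdot-T\omega)\big).
\]
It follows that $\dw\chi_T=\A_{2T}^2f-\A_T^2f$. Averaging the identity $f-f(\cdot+t\omega)=-\dw\int_0^tf(\cdot+s\omega)\,ds$ in $t$, we also find $\chi_\ast\in C^1$ with $\dw\chi_\ast=f-\A_1^2f$. Since $\A_T^2f\to0$ in $C^1$,
\begin{equation}\label{series}
f=\dw\chi_\ast-\sum_{j\ge0}\dw\chi_{2^j}\qquad\mbox{in }C^1(\T^n).
\end{equation}
By \eqref{gain} and the remaining average in $\chi_T$,
\[
\|D\chi_T(\cdot+t\omega)-D\chi_T\|\le C\min\{1,|t|/T\}\,T^{-\beta}(1+\fa(T)).
\]
Integrating \eqref{series} along the linear flow and differentiating in $\theta$, we obtain
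\[
\fa(T)\le C+C\sum_{j\ge0}\min\{1,2^{-j}T\}\,2^{-j\beta}(1+\fa(2^j)).
\]

Suppose that $\fa(T)\le CT^s$ for $T\ge1$, with $0<s\le1$. The last inequality improves this to $\fa(T)\le CT^{s-\beta}$ if $s>\beta$, and to $\fa(T)\le C$ if $s<\beta$. Starting from $s=1$, we see after finitely many steps that $\fa$ is bounded. Then $\|D\chi_{2^j}\|\le C2^{-j\beta}$ by \eqref{gain}. Thus $\chi:=\chi_\ast-\sum_j\chi_{2^j}$ converges in $C^1$ and solves \eqref{coh}.
\end{proof}

\section{Resonance for less regular Hamiltonian}
Since $f\in C^1$, we always have $|\hat f(k)|\le C/|k|$. We show that this bound can be almost attained at the most resonant vectors $k$.

\begin{Thm}\label{example}
For every Diophantine $\omega$ there is a Tonelli Hamiltonian
\begin{equation}\label{quad}
H(x,p)=\tfrac12Ap\cdot p+B(x)\cdot p+V(x),
\end{equation}
with a constant matrix $A$ and with $B,V\in C^r$ for all $r<2\eta_-+2$, which for some $c$ has a KAM torus with frequency $\omega$ such that
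\[
|k\cdot\omega|\le|k|^{-\eta_++o(1)},\qquad|\hat f(k)|\ge|k|^{-1-o(1)}
\]
along a sequence of $k\in\Z^n$ with $|k|\to\infty$.
\end{Thm}

\noindent The idea is to put a mode of low frequency $k_0$ into $v$ and to carry it to higher frequencies $k_1,k_2,\ldots$ by changing $\varphi$. A diffeomorphism oscillating with frequency $k_j-k_{j-1}$ produces the mode $k_j$ from the mode $k_{j-1}$. It can be realized by a change of $V$ whose $C^r$-norm is about $|k_{j-1}\cdot\omega|^2|k_j|^{r-2}$.

\subsection{Chain of resonant vectors}
\begin{Lem}\label{chain}
Let $2<r<2\eta_-+2$ and $\vartheta>0$. There are $J\ge1$ and numbers
\[
0<\alpha_0<\cdots<\alpha_J=1,\qquad0<\tau_0<\cdots<\tau_J=\eta_+
\]
with $(r+1)\alpha_0<\vartheta$ and $2\tau_{j-1}>(r-2)\alpha_j$ for $1\le j\le J$, for which the following holds. Along a sequence $N\to\infty$, there are $k_0,\ldots,k_J\in\Z^n$ depending on $N$, and fixed unit vectors $\ee_j$, such that
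\[
|k_j|=N^{\alpha_j+o(1)},\qquad|k_j\cdot\omega|=N^{-\tau_j+o(1)},\qquad k_j/|k_j|\to\ee_j.
\]
\end{Lem}

\begin{proof}
Choose $a\in(0,1)$ with $2a\eta_->r-2$, and $J\ge1$ with $(r+1)a^J<\vartheta$. By the definition of $\eta_+$, there is a sequence of vectors $k_J$ with $N:=|k_J|\to\infty$ and $|k_J\cdot\omega|=N^{-\eta_++o(1)}$. Going downward, let $k_{j-1}$ attain the maximum in $\Psi(|k_j|^a)$. Along a subsequence the limits $\alpha_j,\tau_j,\ee_j$ exist, and inductively
\[
\alpha_{j-1}\le a\alpha_j,\qquad0<a\eta_-\alpha_j\le\tau_{j-1}\le\eta_+\alpha_{j-1}.
\]
This gives everything but the monotonicity of $\tau_j$, and shows that $\tau_j<\tau_J$ for $j<J$. If $\tau_{j-1}\ge\tau_j$ for some $0<j<J$, delete $k_j$. The other conditions survive, because $2\tau_{j-1}\ge2\tau_j>(r-2)\alpha_{j+1}$. Repeat until the $\tau_j$ increase strictly.
\end{proof}

\subsection{Transfer of a Fourier mode}
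By a {\it model} we mean a triple $(A,P,\varphi)$, where $A$ is a positive definite symmetric matrix, $P=c+v_x$ with $v$ real-analytic on $\T^n$, and $\varphi-\id$ is periodic and real-analytic with $\|D\varphi-I\|<1/10$. We associate with it
\[
b:=(\dw\varphi)\circ\varphi^{-1},\qquad B:=b-AP,\qquad V:=-B\cdot P-\tfrac12AP\cdot P.
\]
The Hamiltonian \eqref{quad} then satisfies $H(x,P)=0$ and $H_p(x,P)=b$, so $(v,\varphi)$ is a KAM torus.

\begin{Prop}\label{block}
Let a model, $r\in(2,2\eta_-+2)$ and $\vartheta>0$ be given. There is another model, whose $A,B,V$ are $\vartheta$-close to the given ones in $C^r$ and whose $P,\varphi$ are $\vartheta$-close in $C^1$, and there is $k\in\Z^n$ with $|k|>1/\vartheta$, such that the new function $f$ satisfies
\[
|k\cdot\omega|\le|k|^{-\eta_++\vartheta},\qquad|\hat f(k)|\ge|k|^{-1-\vartheta}.
\]
\end{Prop}

\begin{proof}
Let $(A,P_0,\varphi_0)$ be the given model, and take the chain of Lemma \ref{chain}. All limits refer to $N\to\infty$, and constants are independent of $N$. For functions, $O(N^{-\infty})$ means that every $C^s$-norm decays faster than every power of $N$.

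{\it Step 1: Preparation.} Put $S_0:=(D\varphi_0)^{-1}A(D\varphi_0)^{-T}$. The linear map $A\mapsto\av{S_0}$ on symmetric matrices is invertible, since its distance from the identity is less than $1$. After an arbitrarily small change of $A$, we may therefore assume
\begin{equation}\label{angle}
\ee_{j-1}\cdot\av{S_0}\ee_j\ne0\qquad(1\le j\le J).
\end{equation}
Fix $\sigma>0$ smaller than $\tau_0$ and than all $\tau_j-\tau_{j-1}$ and $\alpha_j-\alpha_{j-1}$. Set $R_0:=|k_0|$ and
\[
m_j:=k_j-k_{j-1},\qquad R_j:=|m_j|=N^{\alpha_j+o(1)},\qquad\Omega_j:=|m_j\cdot\omega|=N^{-\tau_{j-1}+o(1)}.
\]
Let $\delta:=\exp(-\sqrt{\log N})$. It equals $N^{-o(1)}$, and is smaller than every negative power of $\log N$.

Define $\Lambda_j\theta:=(\theta,m_1\cdot\theta,\ldots,m_j\cdot\theta)$. For a function $G(\theta,y_1,\ldots,y_j)$ on $\T^{n+j}$, put $G^\flat:=G\circ\Lambda_j$. If $\partial$ denotes the derivative in the direction $\Lambda_j\omega$, then $(\partial G)^\flat=\dw G^\flat$. Let $\Pi$ be the projection onto the Fourier modes $(l,s_1,\ldots,s_j)\ne0$ of length at most $(\log N)^2$. In the divisor of such a mode, the first non-zero term dominates the others, by \eqref{DC} and the monotonicity of $\tau_j$. Hence, for large $N$,
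\begin{equation}\label{div}
|l\cdot\omega+s_1m_1\cdot\omega+\cdots+s_jm_j\cdot\omega|\ge
\begin{cases}\Omega_j&\mbox{if only $s_j$ is non-zero},\\N^\sigma\Omega_j&\mbox{otherwise}.\end{cases}
\end{equation}

{\it Step 2: The diffeomorphisms.} We construct $\varphi_1,\ldots,\varphi_J$ inductively so that $D\varphi_j=M_j^\flat$, where $M_j$ is holomorphic in a complex strip around $\T^{n+j}$ independent of $N$, and converges there uniformly to $D\varphi_0(\theta)$. This property implies
\begin{equation}\label{der}
\|D^s\varphi_j\|+\|D^s(\varphi_j^{-1})\|\le C_sR_j^{s-1}\qquad(s\ge1).
\end{equation}

Suppose that $\varphi_{j-1}$ is given. The matrix $\Sigma:=M_{j-1}^{-1}AM_{j-1}^{-T}$ converges to $S_0(\theta)$ in a fixed strip. Define
\[
g(y_j):=\delta\,\frac{m_j\cdot\omega}{R_j^2}\,m_j\cos2\pi y_j.
\]
We work with bounded holomorphic $\mathbb C^n$-valued functions, real on $\T^{n+j}$, in the strip of half the width, with the supremum norm. For such a function $U$ with norm at most $\sqrt\delta/R_j$, we have $|\Lambda_jU|\le C\sqrt\delta$. Set
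\[
Z:=[\Sigma(g+\xi)]\circ(\id+\Lambda_jU),
\]
where $\xi\in\R^n$ is determined by $\av Z=0$. This is possible since $\Sigma$ is uniformly positive definite on the real torus. Both $\xi$ and $Z$ are $O(\delta\Omega_j/R_j)$. By Cauchy's estimates, $U\mapsto Z$ has Lipschitz constant $O(\delta\Omega_j)$. The projection onto a single Fourier mode has norm at most $1$, so \eqref{div} bounds the norm of $\partial^{-1}\Pi$ by $(\log N)^C/\Omega_j$. Thus $U\mapsto\partial^{-1}\Pi Z$ is a contraction of our ball for large $N$.

Let $U$ be its fixed point, and put
\[
\psi_j:=\id+U^\flat,\qquad\varphi_j:=\varphi_{j-1}\circ\psi_j.
\]
Then $M_j:=[M_{j-1}\circ(\id+\Lambda_jU)](I+DU\Lambda_j)$ has the required property in a smaller strip, and $\varphi_j\to\varphi_0$ in $C^1$. By analyticity, $Z-\Pi Z=O(N^{-\infty})$ on the real torus. Therefore
\begin{equation}\label{conj}
\dw\psi_j=\omega+[\Sigma^\flat(g^\flat+\xi)]\circ\psi_j+O(N^{-\infty}).
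\end{equation}

{\it Step 3: The Hamiltonians.} Set
\[
P_j:=P_{j-1}+\pi_j,\qquad\pi_j:=[(D\varphi_{j-1})^{-T}(g^\flat+\xi)]\circ\varphi_{j-1}^{-1}.
\]
Since $g^\flat$ is a gradient, $\pi_j$ is the pull-back of a closed one-form. So $(A,P_j,\varphi_j)$ is a model. By \eqref{conj}, $b_j=b_{j-1}+A\pi_j+O(N^{-\infty})$. It follows that $B_j-B_{j-1}=O(N^{-\infty})$ and
\begin{align*}
V_j-V_{j-1}&=-b_{j-1}\cdot\pi_j-\tfrac12A\pi_j\cdot\pi_j-(B_j-B_{j-1})\cdot P_j\\
&=-\omega\cdot\xi-(\omega\cdot g^\flat)\circ\varphi_{j-1}^{-1}-\tfrac12A\pi_j\cdot\pi_j+O(N^{-\infty}).
\end{align*}
The constant $\omega\cdot\xi$ tends to $0$, and $\omega\cdot g$ has amplitude $\delta\Omega_j^2/R_j^2$. By \eqref{der}, $\|\pi_j\|_{C^s}\le C_s\Omega_jR_j^{s-1}$ for all $s\ge0$. Hence $\pi_j\to0$ in $C^1$, and by Lemma \ref{chain},
\[
\|V_j-V_{j-1}\|_{C^r}\le C\Omega_j^2R_j^{r-2}+o(1)=N^{-2\tau_{j-1}+(r-2)\alpha_j+o(1)}+o(1)\to0.
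\]

{\it Step 4: The transferred mode.} Let $\bar U(y_j)=\sum_s\bar U_se^{2\pi\ii sy_j}$ be the part of $U$ made of the modes in which only $s_j$ is non-zero. By \eqref{div}, $\|U-\bar U\|\le N^{-\sigma}/R_j$. Since $Z=S_0(\theta)(g+\xi)+o(\delta\Omega_j/R_j)$ and $m_j/R_j\to\ee_j$, the equation $\partial U=\Pi Z$ gives
\[
\bar U_1=\frac\delta{4\pi\ii R_j}\big(\av{S_0}\ee_j+o(1)\big).
\]
Consider $F_j:=\exp(2\pi\ii\,k_0\cdot\varphi_0^{-1}\circ\varphi_j)$. We have $\hat F_0(k_0)=1$, $F_j=F_{j-1}\circ\psi_j$ and $\|D^sF_j\|\le C_sR_0R_j^{s-1}$ for $s\ge1$. Taylor's formula and $R_{j-1}/R_j\le N^{-\sigma}$ yield, in the supremum norm,
\[
F_j=F_{j-1}+DF_{j-1}\cdot\bar U(m_j\cdot\theta)+O(N^{-\sigma}R_0/R_j).
\]
The Fourier coefficients of $F_{j-1}$ and $DF_{j-1}$ at frequencies of length at least $R_j/2$ are $O(N^{-\infty})$. This covers $k_j-sm_j$ for all $s\ne1$, while $k_j-m_j=k_{j-1}$. Hence
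\[
\hat F_j(k_j)=\frac\delta{2R_j}\,k_{j-1}\cdot\big(\av{S_0}\ee_j+o(1)\big)\hat F_{j-1}(k_{j-1})+O(N^{-\sigma}R_0/R_j).
\]
From \eqref{angle} and $\delta=N^{-o(1)}$, we conclude by induction that $|\hat F_j(k_j)|\ge C^{-1}\delta^jR_0/R_j$.

{\it Step 5: Conclusion.} Let $u$ be plus or minus the real or imaginary part of
\[
R_0^{-r-2}\exp(2\pi\ii\,k_0\cdot\varphi_0^{-1}(x)).
\]
Then $u\to0$ in $C^{r+1}$. If $H_J$ is the Hamiltonian of $(A,P_J,\varphi_J)$, the model $(A,P_J+u_x,\varphi_J)$ has the Hamiltonian $H_J(x,p-u_x)$. So it is as close to the given model as required. Adding $u$ changes $f$ by $u\circ\varphi_J$, up to a constant. For one of the four choices of $u$, we thus have
\[
|\hat f(k_J)|\ge\tfrac12R_0^{-r-2}|\hat F_J(k_J)|\ge N^{-1-(r+1)\alpha_0-o(1)}.
\]
Take $k:=k_J$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Starting from $(I,0,\id)$, apply Proposition \ref{block} repeatedly, with $r$ increasing to $2\eta_-+2$ and $\vartheta$ decreasing to $0$. Choose each $\vartheta$ after the previous model is known. If the decrease is fast enough, then $A$ converges to a positive definite matrix, $B$ and $V$ converge in every $C^r$ with $r<2\eta_-+2$, and $\varphi$ converges in $C^1$ to a diffeomorphism. Also $P$ converges in $C^1$ to $c+v_x$ with $v\in C^2$. The identities $H(x,P)=0$ and $\dw\varphi=H_p(\cdot,P)\circ\varphi$ pass to the limit.

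For fixed $k\ne0$, $\hat f(k)$ depends continuously on $(P,\varphi)$ in $C^0$. We may therefore also arrange that each coefficient produced by Proposition \ref{block} keeps at least half of its size in the limit.
\end{proof}

\section{Error estimates and their optimality}
Let $H$ have a KAM torus $(v,\varphi)$ with frequency $\omega$, and let $0<\ep\le1$. We first rewrite \eqref{dHJ} in the variable $\theta$. Set $w:=(v^\ep-v)\circ\varphi$ and
\[
Q(\theta,q):=H\big(x,c+v_x(x)+D\varphi(\theta)^{-T}q\big)-h(c)-\omega\cdot q,\qquad x=\varphi(\theta).
\]
By (H1) and (H2), $Q(\theta,q)$ is comparable to $|q|^2$ for bounded $q$, and $Q=\frac12Sq\cdot q+o(|q|^2)$ uniformly as $q\to0$. The functions $v^\ep$, and hence $w$, are Lipschitz uniformly in $\ep$. The equation
\begin{equation}\label{weq}
\ep w+\dw w+Q(\theta,Dw)=-\ep f
\end{equation}
holds in the viscosity sense and almost everywhere. Testing it at a maximum and a minimum of $w-\psi$ gives
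\begin{equation}\label{comp}
\ep\|w-\psi\|\le\|\ep\psi+\dw\psi+Q(\cdot,D\psi)+\ep f\|\qquad\mbox{for all }\psi\in C^1(\T^n).
\end{equation}
Integrating it over $\T^n$ gives
\begin{equation}\label{energy}
C^{-1}\|Dw\|_{L^2}^2\le\av{Q(\cdot,Dw)}=-\ep\av w\le\ep\|w\|.
\end{equation}

\subsection{Error estimate for $C^2$ Hamiltonian}
We use the following result of \cite{BGW}. Under \eqref{DC} there is $C_0>0$ such that, for $N\ge1$, every segment of duration $C_0N^\eta$ of the linear flow is $1/N$-dense in $\T^n$.

\begin{Thm}\label{upper}
Let $H$ satisfy {\rm(H1)--(H3)} and have a KAM torus whose frequency satisfies \eqref{DC}. Then $v=v^\ast$, and
\[
e_0(\ep)\le C\ep^{\frac1{1+2\eta}},\qquad e_1(\ep)\le C\ep^{\frac{1+\eta}{1+2\eta}},\qquad e_2(\ep)\le C\ep^{\frac{2+\eta}{1+2\eta}},
\]
where $C$ does not depend on $\ep\in(0,1]$.
\end{Thm}

\begin{proof}
Let $N:=\ep^{-1/(1+2\eta)}$. Lemma \ref{approx} provides $\chi$ with
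\[
\|f-\dw\chi\|\le C/N,\qquad\|\ep\chi\|\le CN^{-2-\eta},\qquad\|\ep D\chi\|\le CN^{-1-\eta}.
\]
For $\psi=-\ep\chi$, the right-hand side of \eqref{comp} is at most $CN^{-2-2\eta}=C\ep/N$. Hence $\|w\|\le C/N$. This shows that $v=v^\ast$ and gives the bound on $e_0$. The bound on $e_1$ follows from \eqref{energy}.

Put $z:=w+\ep\chi$. By \eqref{weq},
\[
\dw z+Q(\theta,Dw)=-\ep(w+f-\dw\chi)\le CN^{-2-2\eta}.
\]
Since $|Dz|^2\le CQ(\theta,Dw)+CN^{-2-2\eta}$, Young's inequality yields
\[
(\omega+\xi)\cdot Dz\le C(N^{-2-2\eta}+|\xi|^2)\qquad\mbox{a.e., for every }\xi\in\R^n.
\]
By mollification, this can be integrated along any segment with direction $\omega+\xi$. Given $\theta,\theta'\in\T^n$, there are $t\in[C_0N^\eta,2C_0N^\eta]$ and $\xi$ with $|t\xi|\le1/N$ such that $\theta'=\theta+t(\omega+\xi)$ in $\T^n$. Thus
\[
z(\theta')-z(\theta)\le CtN^{-2-2\eta}\le CN^{-2-\eta}.
\]
Together with the bound on $\ep\chi$, this shows that the oscillation of $w$ is at most $CN^{-2-\eta}$.
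\end{proof}

\subsection{Error estimate for regular Hamiltonian}
\begin{Thm}\label{linear}
In the situation of Theorem \ref{upper}, assume that $H\in C^r$ with $r>2\eta+2$. Let $\chi\in C^1(\T^n)$ be the solution of \eqref{coh} with $\av\chi=\frac12\av{SD\chi\cdot D\chi}$. Then
\[
v^\ep=v^\ast-\ep\,\chi\circ\varphi^{-1}+o(\ep)\qquad\mbox{uniformly as }\ep\to0+.
\]
If $v^\ast\not\equiv0$, then $C^{-1}\ep\le e_i(\ep)\le C\ep$ for $i=0,1,2$ and small $\ep$. If $v^\ast\equiv0$, then $v^\ep\equiv0$.
\end{Thm}

\begin{proof}
Theorem \ref{solve} provides $\chi$, and we adjust its additive constant. The continuous function $g:=\frac12SD\chi\cdot D\chi-\chi$ has mean zero. Given $\vartheta>0$, take a trigonometric polynomial $\tilde\chi$ with $\|g-\dw\tilde\chi\|\le\vartheta$. For $\psi:=-\ep\chi-\ep^2\tilde\chi$, we have
\[
\ep\psi+\dw\psi+Q(\cdot,D\psi)+\ep f=\ep^2(g-\dw\tilde\chi)+o(\ep^2).
\]
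By \eqref{comp}, $\limsup_{\ep\to0+}\|w/\ep+\chi\|\le\vartheta$. This proves the expansion, and with \eqref{energy} the three upper bounds.

If $v^\ast\not\equiv0$, then $\hat\chi(k)\ne0$ for some $k\ne0$. Hence $|\hat w(k)|\ge\ep/C$ for small $\ep$, which gives the lower bounds. If $v^\ast\equiv0$, the zero function solves \eqref{dHJ}.
\end{proof}

\subsection{Optimality}
\begin{Thm}\label{lower}
For every Diophantine $\omega$, there are a Tonelli Hamiltonian of class $C^r$ for all $r<2\eta_-+2$, a vector $c$ for which it has a KAM torus with frequency $\omega$, and a sequence $\ep\to0+$ along which
\[
e_i(\ep)=\ep^{\kappa_i(\eta_+)+o(1)},\qquad i=0,1,2.
\]
\end{Thm}

\begin{Rem}
Theorem \ref{upper} applies with every $\eta>\eta_+$, so none of its exponents can be improved in the limit $\eta\to\eta_+$. In this example $e_0$ is much larger than $e_2$ along the sequence: the main part of the error is the additive constant which \eqref{MSest} leaves free. If $\eta_+=n-1$, Theorem \ref{linear} applies for all $r>2n$, and the number $2n$ cannot be lowered.
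\end{Rem}

\begin{proof}[Proof of Theorem \ref{lower}]
Take the Hamiltonian and the vectors $k$ of Theorem \ref{example}. Theorem \ref{upper}, used with all $\eta>\eta_+$, gives $e_i(\ep)\le\ep^{\kappa_i(\eta_+)-o(1)}$. In particular, we can attach to these $k$ numbers $\ep=|k|^{-1-2\eta_+-o(1)}$ such that $e_0(\ep)\le\frac12|\hat f(k)|$.

Since $Q\ge0$, \eqref{energy} bounds every Fourier coefficient of $Q(\cdot,Dw)$ by $\ep e_0(\ep)$. The $k$-th Fourier coefficient of \eqref{weq} therefore yields
\[
|\hat w(k)|\ge\frac{\ep|\hat f(k)|}{2(\ep+2\pi|k\cdot\omega|)}\ge|k|^{-2-\eta_+-o(1)}.
\]
Using \eqref{energy} once more for the last inequality, we have
\[
e_2(\ep)\ge|\hat w(k)|,\qquad e_1(\ep)\ge C^{-1}|k||\hat w(k)|,\qquad e_0(\ep)\ge C^{-1}e_1(\ep)^2/\ep.
\]
The right-hand sides are at least $|k|^{-2-\eta_+-o(1)}$, $|k|^{-1-\eta_+-o(1)}$ and $|k|^{-1-o(1)}$, respectively. Since $|k|^{-1}=\ep^{1/(1+2\eta_+)+o(1)}$, these are the required lower bounds.
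\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. {\bf 23} (1970), 1--35.
\bibitem{BGW} J. Bourgain, F. Golse and B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, Comm. Math. Phys. {\bf 190} (1998), 491--508.
\bibitem{CCG} F. Camilli, I. Capuzzo Dolcetta and D. A. Gomes, Error estimates for the approximation of the effective Hamiltonian, Appl. Math. Optim. {\bf 57} (2008), 30--57.
\bibitem{CW} C.-Q. Cheng and L. Wang, Destruction of Lagrangian torus for positive definite Hamiltonian systems, Geom. Funct. Anal. {\bf 23} (2013), 848--866.
\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, Convergence of the solutions of the discounted Hamilton-Jacobi equation, Invent. Math. {\bf 206} (2016), 29--55.
\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva, KAM theory without action-angle variables, Nonlinearity {\bf 18} (2005), 855--895.
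\bibitem{Ma} R. S. MacKay, A renormalisation approach to invariant circles in area-preserving maps, Phys. D {\bf 7} (1983), 283--300.
\bibitem{MS} H. Mitake and K. Soga, Weak KAM theory for discount Hamilton-Jacobi equations and its application, arXiv:1611.07685.
\bibitem{MT} H. Mitake and H. V. Tran, Selection problems for a discount degenerate viscous Hamilton-Jacobi equation, Adv. Math. {\bf 306} (2017), 684--703.
\bibitem{Ni} P. Ni, Sharp convergence rates for the vanishing discount problem with hyperbolic Aubry sets, arXiv:2609.02779.
\bibitem{Sa} D. A. Salamon, The Kolmogorov-Arnold-Moser theorem, Math. Phys. Electron. J. {\bf 10} (2004), Paper 3.
\bibitem{TZZ} S. N. T. Tu, J. Zhang and S. Zhu, Convergence rate of Birkhoff average for toral quasi-periodic rotations and applications, arXiv:2608.02489.
\end{thebibliography}

\end{document}
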